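\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{examples}{Examples}
\theoremstyle{remark}
\newtheorem*{threeremarks}{Three remarks}
\newcommand{\PL}{\mathrm{PL}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The Tur\'an threshold for plane partitions]{The exact threshold in the Tur\'an inequalities for plane partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ono, Pujahari and Rolen proved that the degree $d$ Jensen polynomials of the plane partition function are hyperbolic from some shift $N_{\PL}(d)$ onwards. Pandey's upper bound for this threshold is more than doubly exponential in $d$. For large $d$, we prove that hyperbolicity fails at every smaller shift, and that $N_{\PL}(d)=\lceil \nu(d)+o(1)\rceil$, where $\nu(d)\sim 2(d\log d)^{3/2}/\sqrt{27\zeta(3)}$ solves an explicit equation. For almost all $d$ we obtain the exact formula $N_{\PL}(d)=\lceil\nu(d)\rceil$. We also give an explicit upper bound of the correct order for every $d\geq2$.
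\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

A real polynomial is {\it hyperbolic} if it has only real roots. The higher {\it Tur\'an inequalities} for a real sequence $\{\alpha(n)\}$ express the hyperbolicity of its {\it Jensen polynomials}
\[
J_\alpha^{d,n}(X):=\sum_{j=0}^d\binom dj\alpha(n+j)X^j,
\]
and the case $d=2$ is log-concavity. For the partition function $p(n)$, hyperbolicity for large $n$ is due to Nicolas \cite{Nicolas} when $d=2$, to Chen, Jia and Wang \cite{CJW} when $d=3$, and to Griffin, Ono, Rolen and Zagier \cite{GORZ} in general. Larson and Wagner \cite{LW} showed that $n\geq(3d)^{24d}(50d)^{3d^2}$ suffices. More recently, Banerjee, Bringmann and Rolen \cite{BBR} have studied many other sequences in fixed degree. For the Taylor coefficients of Riemann's $\xi$-function, Holland \cite{Holland} has obtained hyperbolicity when $n^3\log^2 n\gg d^5$.

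Our subject is the number $\PL(n)$ of {\it plane partitions} of $n$. MacMahon's generating function for these numbers is
\[
f(q):=\sum_{n=0}^\infty\PL(n)q^n=\prod_{k=1}^\infty\frac1{(1-q^k)^k}=1+q+3q^2+6q^3+13q^4+\cdots.
\]
Answering questions of Heim, Neuhauser and Tr\"oger \cite{HNT}, Ono, Pujahari and Rolen \cite{OPR} proved that $\PL(n)$ is log-concave for $n\geq12$, and that for each $d$ there is a least integer $N_{\PL}(d)\geq 0$ such that $J_{\PL}^{d,n}(X)$ is hyperbolic for all $n\geq N_{\PL}(d)$. Pandey \cite{Pandey} then computed $N_{\PL}(d)$ for $3\leq d\leq7$, and proved for $d\geq4$ that
\begin{equation}\label{PandeyBound}
N_{\PL}(d)\leq279928\,d(d-1)\left(6d^3(22.2)^{\frac{3(d-1)}2}\right)^{2d}\exp\left(\frac{\Gamma(2d^2)}{(2\pi)^{2d+2}}\right).
\end{equation}

Here we determine the threshold. Let $A:=\zeta(3)$ and $c:=\zeta'(-1)$. For real $d>0$ and $n\geq0$, put
\begin{equation}\label{params}
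m:=n+\frac d2,\qquad t:=\left(\frac{2A}m\right)^{\frac13},\qquad \kappa:=t\sqrt{\frac d{6A}}.
\end{equation}
There are unique numbers $\theta\in(0,\pi/6)$ and $r>0$ with
\begin{equation}\label{theta}
\frac{\sin\theta\sin3\theta}{(\cos3\theta)^{2/3}}=3\kappa^2,\qquad r=t(\cos3\theta)^{\frac13},
\end{equation}
and in terms of them we define
\begin{equation}\label{Lambda}
\begin{split}
\Lambda(d,n):={}&\frac{A(2\cos2\theta+\cos4\theta)}{r^2}-\frac{3A}{2t^2}+d\log\frac{\sin(\frac r2\sin\theta)}{\cosh(\frac r2\cos\theta-\frac t4)}\\
&+\frac1{12}\log\frac{2r^{25}}{t^{26}}+\frac12\log\frac{24}{|1+2\cos2\theta+3e^{4i\theta}|}-c.
\end{split}
\end{equation}
For large $d$, the equation $\Lambda(d,n)=0$ has exactly one real solution $n=\nu(d)$ in the range
\begin{equation}\label{range}
\tfrac1{10}(d\log d)^{\frac32}\leq n\leq(d\log d)^{\frac32}
\end{equation}
(see Lemma~\ref{LambdaLemma}).

\begin{theorem}\label{Thm1}
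There are constants $d_0$ and $C$ for which the following are true.
\begin{enumerate}
\item If $d\geq d_0$ and $n\geq0$, then $J_{\PL}^{d,n}(X)$ is hyperbolic if and only if $n\geq N_{\PL}(d)$.
\item If $d\geq d_0$ and $\delta(d):=C\sqrt{(\log d)/d}$, then
\[
\lceil\nu(d)-\delta(d)\rceil\leq N_{\PL}(d)\leq\lceil\nu(d)+\delta(d)\rceil.
\]
\item We have $N_{\PL}(d)=\lceil\nu(d)\rceil$ for all but $O(D^{5/6}\sqrt{\log D})$ integers $d\leq D$.
\end{enumerate}
In particular, as $d\to\infty$ we have
\begin{equation}\label{expansion}
N_{\PL}(d)=\frac{2d^{3/2}}{\sqrt{27A}}\left(\log d+2\log\log d+\log\frac{8e}{3A}+O\left(\frac{\log\log d}{\log d}\right)\right)^{\frac32}.
\end{equation}
\end{theorem}

The next result is explicit, has the correct order, and improves \eqref{PandeyBound} in every degree.

\begin{theorem}\label{Thm2}
If $d\geq2$ and $n\geq\frac12(d\log d+10^6d)^{3/2}$, then $J_{\PL}^{d,n}(X)$ has $d$ distinct real roots.
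\end{theorem}

We can also describe how the roots leave the real line below the threshold.

\begin{theorem}\label{Thm3}
Fix $\beta>0$, and let $d\to\infty$ with $n=N_{\PL}(d)\big(1-\frac{3\beta+o(1)}{\log d}\big)$. The proportion of the roots of $J_{\PL}^{d,n}(X)$ that are real tends to $1-\frac2\pi\big(\arcsin\sqrt\beta+\sqrt{\beta(1-\beta)}\big)$ if $\beta<1$, and to $0$ if $\beta\geq1$.
\end{theorem}

\begin{threeremarks}\ \newline
\noindent
(1) Theorem~\ref{Thm1}\,(1) is false for $d=2$, since $J_{\PL}^{2,1}$ is hyperbolic while $J_{\PL}^{2,2}$ is not.

\smallskip\noindent
(2) We have not computed $d_0$ or $C$. When $\nu(d)$ lies within $\delta(d)$ of an integer, the theorem leaves two consecutive candidates for $N_{\PL}(d)$.

\smallskip\noindent
(3) The threshold comes from a competition between the singularities of $f(q)$ at $q=1$ and $q=-1$. This mechanism is familiar from Odlyzko's work \cite{Odlyzko} on the signs of high differences of $p(n)$ (see \cite{Knessl} for $\PL(n)$), which in our notation concerns the single value $J^{d,n}(-1)$. Our saddle point analysis is modeled on that of Plancherel and Rotach \cite{PR} for the Hermite polynomials, which are the fixed degree limits found in \cite{GORZ}.
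\end{threeremarks}

\begin{examples}
Although Theorem~\ref{Thm1} concerns large $d$, its formula appears to be accurate from the start. The table compares approximate solutions of $\Lambda(d,n)=0$ with values listed in \cite{Pandey}, where the starred ones are conjectural. It plays no role in the proofs.
\begin{center}
\smallskip
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
$d$&$3$&$5$&$7$&$10$&$19$&$20$\\ \hline\hline
zero of $\Lambda(d,\cdot)$&$26.6$&$72.7$&$136.2$&$259.8$&$802.9$&$877.5$\\ \hline
$N_{\PL}(d)$ in \cite{Pandey}&$26$&$73$&$136$&$260^*$&$803^*$&$873^*$\\ \hline
\end{tabular}
\smallskip
\end{center}
The last column suggests that the conjectured value for $d=20$ should be rechecked.
\end{examples}

In Section~\ref{Circle} we apply the circle method to the Jensen polynomial itself, rather than to its coefficients. The main step is Lemma~\ref{Descent}. It uses positivity along steepest descent curves to produce all $d$ sign changes of the major arc integral, with no separate analysis of the extreme roots. In Section~\ref{Proofs} we compare the two arcs and deduce the theorems.

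\section{The circle method for the Jensen polynomials}\label{Circle}

Since $J_{\PL}^{d,n}$ has positive coefficients, its real roots are negative. We therefore study
\[
Q(x):=e^{\frac{dx}2}J_{\PL}^{d,n}(-e^{-x})=\frac1{2\pi i}\int f(e^{-z})e^{mz}\left(2\sinh\frac{x-z}2\right)^ddz.
\]
The second equality is Cauchy's formula, and it holds for any path in $\Re z>0$ whose endpoint exceeds its initial point by $2\pi i$. Our ``major arc'' is the polygonal path through $\frac t2-it$, $t-it$, $t+it$, $\frac t2+it$, and we call its contribution $Q_1(x)$. The ``minor arc'' continues vertically to $\frac t2+i(2\pi-t)$. Translating it by $-\pi i$ gives
\begin{equation}\label{split}
Q=Q_1+(-1)^nQ_2,\qquad Q_2(x):=\frac1{2\pi i}\int_{\frac t2-i(\pi-t)}^{\frac t2+i(\pi-t)}f(-e^{-z})e^{mz}\left(2\cosh\frac{x-z}2\right)^ddz.
\end{equation}
Throughout, the variables $u$ and $v$ are tied to $x$ and $z$ by
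\[
x=t(1+\kappa u),\qquad z=t(1+\kappa v).
\]
We note that $mt=2A/t^2$ and $A/t^2=d/(6\kappa^2)$. In this section we assume that
\begin{equation}\label{H}
d\geq2\qquad\text{and}\qquad t^{-2}\geq3.5\cdot10^5\,d,
\end{equation}
which implies that
\begin{equation}\label{small}
t<0.0012,\qquad\kappa<\frac1{1500},\qquad\kappa t^{-\frac12}<\frac d{100}.
\end{equation}
Asymptotic statements about $Q$ refer to $d\to\infty$, uniformly in the range \eqref{range}. In that range $\kappa^2\asymp dt^2\asymp1/\log d$, and so \eqref{H} holds for large $d$.

\subsection{Estimates over the minor arc}
The minor arc is governed by the function
\[
B(u):=\frac{e^{2c}\,t^{\frac{13}6}}{2^{\frac1{12}}\sqrt{24\pi A}}\,e^{\frac{3A}{2t^2}}\left(2\cosh\left(\frac x2-\frac t4\right)\right)^d.
\]

\begin{proposition}\label{Minor}
For real $|u|\leq\frac52$ we have $|Q_2(x)|\leq(2.01)^de^{(5A-4)/t^2}$. In the range \eqref{range}, uniformly for bounded complex $u$, we have
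\[
Q_2(x)=B(u)(1+O(1/d))\qquad\text{and}\qquad B'(u)/B(u)=O(1).
\]
\end{proposition}

\subsubsection{A lemma for Proposition~\ref{Minor}}
Let $R(z):=\log f(e^{-z})-A/z^2$. The two expansions below are classical (see Wright \cite{Wright} and Almkvist \cite{Almkvist}).

\begin{lemma}\label{fLemma}
(1) For $|\arg z|\leq\pi/4$ we have $|R(z)|\leq2|z|^{-1/2}$. As $z\to0$ in this sector,
\[
R(z)=\frac{\log z}{12}+c+O(|z|^2),\qquad\log f(-e^{-z})=\frac A{8z^2}+\frac{\log z}6+2c+\frac{\log2}{12}+O(|z|^2).
\]
(2) Let $s>0$. Then $\log|f(e^{-s\pm iy})|$ is at most $(A-1)/s^2$ if $s\leq y\leq2\pi-s$, and is at most $(A-\frac98)/s^2$ if $s\leq y\leq\pi-s$.
\end{lemma}

\begin{proof}
(1) Applying Mellin inversion to $\log f(e^{-z})=\sum_{j,k\geq1}\frac kje^{-jkz}$ and crossing the pole at $s=2$, we obtain
\[
R(z)=\frac1{2\pi i}\int_{\Re s=\frac12}\Gamma(s)\zeta(s+1)\zeta(s-1)z^{-s}\,ds.
\]
For $s=\frac12+i\tau$ we have $|\Gamma(s)|\leq\sqrt{2\pi}e^{-\pi|\tau|/2}$, and the functional equation gives $|\zeta(s-1)|\leq\zeta(\frac32)|s|/(2\pi)$. Hence
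\[
|z|^{\frac12}|R(z)|\leq\frac{\zeta(3/2)^2}{(2\pi)^{3/2}}\int_{-\infty}^\infty\left(\tfrac12+|\tau|\right)e^{-\frac{\pi|\tau|}4}d\tau<2.
\]
Moving the line to $\Re s=-\frac52$, past the poles at $0$ and $-2$, gives the first expansion. The second follows from the identity $f(q)f(-q)f(q^4)^2=f(q^2)^5$.

(2) With $q=e^{-s-iy}$, the $j$th term of $\log f(q)=\sum_{j\geq1}\frac{q^j}{j(1-q^j)^2}$ has modulus at most $j^{-3}s^{-2}$. Its real part has the sign of $\cosh(js)\cos(jy)-1$. Since $\cosh\tau\cos\tau\leq1$ on $[0,\pi]$, we may discard the term $j=1$ in the first case, and the terms $j=1,2$ in the second.
\end{proof}

\subsubsection{Proof of Proposition~\ref{Minor}}
On the path in \eqref{split} we have $|e^{mz}|=e^{A/t^2}$ and $|\cosh\frac{x-z}2|\leq\cosh t$. The first claim therefore follows from Lemma~\ref{fLemma}\,(2).

Now assume \eqref{range}. Since $4(A-\frac98)<\frac A2$, the same lemma shows that the part with $|\Im z|\geq t/2$ is smaller than $B(u)$ by a factor exponential in $t^{-2}$. On the remaining part we write $z=\frac t2(1+iy)$ with $|y|\leq1$. By Lemma~\ref{fLemma}\,(1), the integrand is
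\[
2^{\frac1{12}}e^{2c}z^{\frac16}\left(2\cosh\frac{x-z}2\right)^d\exp\left(\frac A{2t^2}\left(\frac1{(1+iy)^2}+2+2iy\right)\right)(1+O(t^2)).
\]
The exponent has a nondegenerate saddle at $y=0$, which is the unique maximum of its real part. Since $dt^2=O(1)$, the function $d\log\cosh\frac{x-z}2$ is holomorphic and bounded for $|y|\leq 2$. Laplace's method now gives $B(u)(1+O(t^2))$. Finally, $B'/B=O(d\kappa t^2)$. \qed

\subsection{Explicit sign changes on the major arc}
Let $M:=f(e^{-t})e^{mt}(\kappa t)^{d+1}$ and $S(w):=\sinh(w/2)/(w/2)$. Then we have
\[
f(e^{-z})e^{mz}\left(2\sinh\frac{x-z}2\right)^ddz=M\,V(v)^d\,dv,\qquad V(v):=(u-v)e^{g(v)},
\]
where $g:=g_0+\rho/d$ and
\[
g_0(v):=\frac{(1+\kappa v)^{-2}-1+2\kappa v}{6\kappa^2},\qquad\rho(v):=R(z)-R(t)+d\log S(x-z).
\]
The functions $\rho$, $g$ and $V$ also depend analytically on $u$. In this subsection $u$ is real with $|u|\leq\frac52$, and so they are real for real $v$. We write $v=s+iy$, and we let
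\[
\mu(u):=\min\{|V(s+iy)|\ :\ |s|\leq3,\ 1.1\leq y\leq1.2\}.
\]

\begin{proposition}\label{Signs}
We have $\mu(u)\geq\frac12$. Moreover, there is a continuous function $\psi$ on an interval $[u_-,u_+]\subset(-\frac52,\frac52)$, with $\psi(u_-)=-\pi$ and $\psi(u_+)=0$, such that
\[
(-1)^kQ_1(x)\geq\frac{M\mu(u)^d}{40}\qquad\text{whenever }d\psi(u)=-k\pi\text{ with }k\in\Z.
\]
\end{proposition}

\subsubsection{Lemmata for Proposition~\ref{Signs}}
We first localize the integral.

\begin{lemma}\label{Local}
We have $|g(0)|\leq0.01$, and for $|v|\leq5$ we have
\begin{equation}\label{gbounds}
|g'(v)-v|\leq0.1,\qquad|g''(v)-1|\leq0.1,\qquad|g'''(v)|\leq0.1.
\end{equation}
Furthermore,
\begin{equation}\label{local}
\left|\frac{Q_1(x)}M-\frac1\pi\Im\int_0^{4i}V(v)^d\,dv\right|\leq100^{-d}.
\end{equation}
\end{lemma}

\begin{proof}
We have $g_0(0)=g_0'(0)=0$ and $g_0''(v)=(1+\kappa v)^{-4}$. By \eqref{small}, on $|v|\leq5$ this gives $|g_0'''|\leq0.0028$, $|g_0''-1|\leq0.014$ and $|g_0'-v|\leq0.035$. On $|z-t|\leq t/2$ we have $|R(z)|\leq2\sqrt2\,t^{-1/2}$. Cauchy's estimate on discs of radius $0.49t$ then bounds the first three $v$-derivatives of $R(z)/d$ by $5.8\kappa t^{-1/2}/d<0.058$. The term $\log S$ and its first three $v$-derivatives are smaller than $10^{-5}$. This proves the claims about $g$.

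Next suppose that $v=iy$ with $4\leq y\leq1/\kappa$. Treating $\kappa y\leq\frac14$ and $\kappa y\geq\frac14$ separately, we find that
\[
\Re g_0(iy)=-\frac{y^2(3+\kappa^2y^2)}{6(1+\kappa^2y^2)^2}\leq-1.8y.
\]
We also have $|R(z)-R(t)|\leq10\kappa yt^{-1/2}\leq dy/10$, by the Schwarz lemma if $\kappa y\leq\frac12$, and directly from Lemma~\ref{fLemma}\,(1) otherwise. Thus $|V(iy)|\leq1.2ye^{-1.7y}\leq e^{4-y}/100$. These $v$ and their conjugates contribute at most $100^{-d}/\pi$ to $Q_1/M$.

On the two horizontal segments, Lemma~\ref{fLemma}\,(2) and the convexity of $s\mapsto(A-1)/s^2+ms$ give $|f(e^{-z})e^{mz}|\leq e^{(3A-1)/t^2}$, while $|2\sinh\frac{x-z}2|\leq2t$. Lemma~\ref{fLemma}\,(1) gives
\begin{equation}\label{Mlower}
M\geq e^{(3A-10^{-4})/t^2}(\kappa t)^{d+1}.
\end{equation}
These segments therefore contribute at most $(4\kappa^{-2}e^{-1/(8\kappa^2)})^d<100^{-d}/2$ to $Q_1/M$. Conjugation symmetry on the segment $[-4i,4i]$ completes the proof.
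\end{proof}

The lemma implies that
\begin{equation}\label{gvalue}
|g(v)-v^2/2|\leq0.01+|v|/10\qquad(|v|\leq5).
\end{equation}
For $y\geq0$ and $v\neq u$, let $\varphi(v):=g(v)+\log(u-v)$, where $\arg(u-v)\in[-\pi,0]$. Let $G(v)$ be the mean of $\Re g''$ on the segment from $s$ to $v$, so that $\Im g'(v)=yG(v)$. For $|v|\leq 5$ we have
\begin{equation}\label{G}
\Im\varphi'(v)=y\left(G(v)-|u-v|^{-2}\right),\qquad0.9\leq G\leq1.1,\qquad|\partial_sG|\leq0.1.
\end{equation}

\begin{lemma}\label{Saddle}
There are $u_-<0<u_+$ and a continuous function $\omega=a+ib$ on $[u_-,u_+]$, with $b>0$ on $(u_-,u_+)$, such that the zeros of $V'$ in $|v|\leq5$, counted with multiplicity, are $\omega$ and $\overline\omega$. On this interval,
\begin{equation}\label{saddlebounds}
|u|<2.11,\qquad|\omega|\leq1.15,\qquad b\leq|u-\omega|=G(\omega)^{-\frac12}<1.06.
\end{equation}
The function $\psi(u):=\Im\varphi(\omega)$ is continuous, with $\psi(u_-)=-\pi$ and $\psi(u_+)=0$.
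\end{lemma}

\begin{proof}
The zeros of $V'$ are those of $1+(v-u)g'(v)$. Comparing with $1+(v-u)v$ on $|v|=5$, Rouch\'e's theorem shows that there are exactly two in the disc, and they vary continuously with $u$. For $u=0$ they are not real, since $1+sg'(s)>0$. Let $(u_-,u_+)$ be the maximal interval about $0$ on which they are not real, and let $\omega$ be the upper one.

By \eqref{G} we have $|u-\omega|^{-2}=G$, where $G=G(\omega)$. As $g'(\omega)=1/(u-\omega)$, we obtain $|\omega|\leq G^{1/2}+0.1$ and $|u|\leq G^{1/2}+G^{-1/2}+0.1$. This gives \eqref{saddlebounds}. In particular $|u_\pm|<\frac52$, and so $\omega$ is real at $u_\pm$ by maximality. Taking real parts gives
\begin{equation}\label{realpart}
\Re g'(\omega)=(u-a)G,
\end{equation}
whence $|u-(u-a)(1+G)|\leq0.1$. These relations persist at $u_\pm$, where $|u-a|>0.95$. Therefore $u-a$ has the sign of $u$ there, which gives the values $\psi(u_\pm)$.
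\end{proof}

\begin{lemma}\label{Descent}
For $u_-\leq u\leq u_+$ we have
\[
\Im\left(e^{-id\psi(u)}\int_u^{4i}V(v)^d\,dv\right)\geq\frac{\mu(u)^d}{10}-200^{-d}.
\]
\end{lemma}

\begin{proof}
By continuity we may assume that $b>0$. Then $\omega$ is a simple saddle, and two steepest descent curves $\varphi(v(\tau))=\varphi(\omega)-\tau$, $\tau\geq0$, leave it in opposite directions. We follow them in the rectangle $|s|\leq3$, $0\leq y\leq4$, which contains no other zero of $V'$.

\smallskip\noindent
{\it Step 1. The curves are transverse to the line $y=b$ at $\omega$, and never return to it.}
If $b\geq\frac12$, then on this line we have
\[
\Re\varphi''=\Re g''-\Re(u-v)^{-2}\geq0.9-\frac1{8b^2}>0.
\]
So $\Re\varphi$ has a strict global minimum on the line at $\omega$, and $\varphi''(\omega)$ is not negative. Both claims follow.

Suppose that $b<\frac12$, and let $p(s):=G(s+ib)-((u-s)^2+b^2)^{-1}$, so that $\partial_s\Im\varphi(s+ib)=bp(s)$. At any zero of $p$, such as $a$, we have $(u-s)^2\geq\frac1{1.1}-\frac14$, and so $|u-s|>0.8$. The bounds on $g$ are preserved by the reflection $(u,v)\mapsto(-u,-\overline v)$, so we may assume that $a<u$. At a zero $s<u$ we have
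\[
p'(s)=\partial_sG-2(u-s)G^2\leq0.1-1.6\cdot0.81<0.
\]
Hence $\Im\varphi''(\omega)=bp'(a)\neq0$, which gives transversality, and $a$ is the only zero of $p$ with $s\leq u$. Define $s_1>u$ by $(u-s_1)^2+b^2=1/1.1$. Then $p<0$ on $[u,s_1)$, and so $\Im\varphi(s+ib)<\Im\varphi(\omega)$ for all $s\leq s_1$ other than $a$.

For $s\geq s_1$ we use real parts instead. The function $\Re g'(s+ib)$ increases with $s$, and it is at least $0.72$ at $s=a$ by \eqref{realpart}. Therefore
\[
\Re\varphi(s+ib)-\Re\varphi(\omega)\geq0.8\cdot0.72+\tfrac12\log\tfrac{0.9}{1.1}>0.
\]
Thus no point of the line other than $\omega$ lies on a descent curve.

\smallskip\noindent
{\it Step 2. The ends of the curves.}
By Step 1, one curve stays below the line $y=b$ and the other stays above it. By \eqref{gvalue} and \eqref{saddlebounds} we have $\Re\varphi(\omega)<1$, whereas $\Re\varphi>3$ when $|s|=3$ and $y\leq1.1$. Neither curve reaches such a point. The lower curve cannot meet the real axis at a point other than $u$. Indeed, $V$ would then be real on both the curve and the axis, which would force a real zero of $V'$. So this curve is defined for all $\tau$, and it tends to the simple zero $u$ of $V$. In particular, $\psi(u)\in[-\pi,0]$.

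On the upper curve it follows that $|\Im g|=|\psi(u)-\arg(u-v)|\leq\pi$. Integrating \eqref{gbounds} vertically gives $|\Im g-sy|\leq y/10$, and so $|s|\leq\pi/y+0.1$. This is less than $3$ for $y\geq1.1$. Hence the upper curve avoids the vertical sides. As $\Re\varphi$ is bounded below for $y\geq b$, it reaches the top side, at a point $v_1$ with $|\Re v_1|<0.9$. For $y\geq1.1$ we have $\Im\varphi'>0$ by \eqref{G}, and so $dv/d\tau=-1/\varphi'$ points upward. The curve thus meets $y=1.1$ at a single point $v_0$, and beyond $v_0$ it is a graph over $y$.

\smallskip\noindent
{\it Step 3. Positivity.}
We integrate from $u$ through $\omega$ and $v_0$ to $v_1$ along the two curves. There $e^{-id\psi}V^d=|V|^d$, and so the imaginary part of the integral is $\int|V|^d\,dy$. Along this path $|V|$ increases while $y<b$, and decreases while $y>b$. Integration by parts gives
\[
\int_u^{v_0}|V|^d\,dy=(1.1-b)|V(v_0)|^d-\int_u^{v_0}(y-b)\,d\big(|V|^d\big)\geq0.
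\]
The part from $v_0$ to $v_1$ contributes at least $\mu(u)^d/10$. Finally, \eqref{gvalue} gives $|V|\leq5.25e^{-7.17}<1/200$ on the segment from $v_1$ to $4i$, whose length is less than $1$.
\end{proof}

\subsubsection{Proof of Proposition~\ref{Signs}}
As $s^2/2-|s|/10\geq-0.005$, the bound \eqref{gvalue} gives $\mu(u)\geq1.2e^{-0.855}>\frac12$. Suppose that $d\psi(u)=-k\pi$. Since $\int_0^uV^d\,dv$ is real, Lemmas~\ref{Local} and \ref{Descent} give
\[
\frac{(-1)^kQ_1(x)}M\geq\frac1\pi\left(\frac{\mu(u)^d}{10}-200^{-d}\right)-100^{-d}\geq\frac{\mu(u)^d}{40},
\]
as claimed. \qed

\subsection{Major arc asymptotics}
To locate the threshold we need the amplitude of the oscillation of $Q_1$ with relative error $O(1/d)$.

\begin{proposition}\label{Bulk}
Assume \eqref{range}, and fix $0<\varepsilon\leq1$. There are smooth real functions $E>0$ and $\Theta$, and a point $u_*=o(1)$, such that uniformly for real $|u|\leq2-\varepsilon$ we have
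\begin{gather}
Q_1(x)=E(u)\big(\cos\Theta(u)+O(1/d)\big),\qquad E(u)=Me^{d(u^2/4-1/2+o(1))},\label{osc}\\
|\Theta(u)-d\psi(u)|\leq\pi/3,\qquad\Theta'(u)=d\big(\sqrt{1-u^2/4}+o(1)\big),\label{phase}\\
\log\frac{E(u)}{B(u)}=\Lambda(d,n)+\left(\tfrac14+o(1)\right)d(u-u_*)^2+O\left(|u-u_*|+\tfrac1d\right).\label{ratio}
\end{gather}
\end{proposition}

\begin{proof}
For bounded complex $u$ and $v$ we have $g_0(v)=v^2/2+O(\kappa)$, and $\rho=O(\kappa)$ by Lemma~\ref{fLemma}\,(1). The limiting phase $v^2/2+\log(u-v)$ has the simple saddle
\[
\omega_\infty=\tfrac12\big(u+i\sqrt{4-u^2}\big).
\]
Its real part there is $u^2/4-1/2$, and its second derivative $1-\omega_\infty^2$ has positive real part. On the vertical line through $\omega_\infty$ its real part is $\frac12(u^2/4-y^2)+\frac12\log(u^2/4+y^2)$, whose unique maximum for $y\geq0$ is at the saddle.

It follows that $\varphi_0(v):=g_0(v)+\log(u-v)$ has a simple saddle $\omega_0(u)$, which converges to $\omega_\infty$ together with its $u$-derivatives. In \eqref{local} we move the path so that it passes through $\Re\omega_0$ and $\Re\omega_0+4i$. The bottom segment is real, and the top segment contributes $O(100^{-d})$. On the vertical segment, Laplace's method with phase $\varphi_0$ and amplitude $e^\rho$ applies uniformly. It gives \eqref{osc}, where
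\begin{equation}\label{Edef}
Ee^{i\Theta}=M\sqrt{\frac2{\pi d\varphi_0''(\omega_0)}}\;e^{d\varphi_0(\omega_0)+\rho(\omega_0)}
\end{equation}
and $\Theta:=\Im(d\varphi_0(\omega_0)+\rho(\omega_0))-\frac12\arg\varphi_0''(\omega_0)$, with $|\arg\varphi_0''(\omega_0)|<\pi/2$. Since $\omega=\omega_0+O(\kappa/d)$, we have $d\varphi(\omega)=d\varphi_0(\omega_0)+o(1)$. Together with
\begin{equation}\label{envelope}
\frac{\partial}{\partial u}\big(\varphi_0(\omega_0(u))\big)=\frac1{u-\omega_0}=\omega_\infty+o(1),
\end{equation}
this proves \eqref{phase}.

In the original variables, $d\varphi_0$ is $\Phi(z):=A/z^2+mz+d\log(x-z)$ up to a constant. The equations \eqref{theta} say precisely that $\Phi'(z_*)=0$ for $z_*:=re^{i\theta}$ and $x=x_*:=r\cos\theta$. Let $u_*$ correspond to $x_*$. As $\theta\sim\kappa$ and $r/t=1+O(\kappa^2)$, we have $u_*=O(\kappa)$, and $z_*$ corresponds to a point $i+o(1)$, which must be $\omega_0(u_*)$. Thus $u_*-\omega_0(u_*)$ is purely imaginary. By \eqref{envelope}, the function $h(u):=\Re\varphi_0(\omega_0)$ satisfies $h'(u_*)=0$, and we have $h''=\frac12+o(1)$. Moreover, $\log(E/B)-dh$ has bounded derivative, by \eqref{Edef} and Proposition~\ref{Minor}.

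It remains to check \eqref{ratio} at $u=u_*$. By \eqref{Edef},
\[
E(u_*)=\sqrt{\frac2{\pi|\Phi''(z_*)|}}\;\big|f(e^{-z_*})e^{mz_*}\big|\left(2\sin\left(\frac r2\sin\theta\right)\right)^d.
\]
From \eqref{theta} we obtain
\[
\Phi''(z_*)=\frac{2A}{r^4}\left(3e^{-4i\theta}+1+2\cos2\theta\right),\qquad\Re\left(\frac A{z_*^2}+mz_*\right)=\frac A{r^2}(2\cos2\theta+\cos4\theta).
\]
Lemma~\ref{fLemma}\,(1) and \eqref{Lambda} now give $\log(E(u_*)/B(u_*))=\Lambda(d,n)+O(t^2)$.
\end{proof}

\section{Proof of Theorems~\ref{Thm1}, \ref{Thm2} and \ref{Thm3}}\label{Proofs}

\subsection{Proof of Theorem~\ref{Thm2}}
Let $L:=1/(dt^2)$. As $(4A)^{-2/3}>0.35$, the hypothesis gives $L\geq0.35(\log d+10^6)$, and so \eqref{H} holds. By the intermediate value theorem there are $u_0>u_1>\dots>u_d$ with $d\psi(u_k)=-k\pi$. At the corresponding points $x_k$, Proposition~\ref{Signs} gives $(-1)^kQ_1(x_k)\geq2^{-d}M/40$. Since $1/(\kappa t)=\sqrt{6Ad}\,L$, Proposition~\ref{Minor} and \eqref{Mlower} show that this exceeds $|Q_2(x_k)|$ provided that
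\[
1.59\,dL>\log40+d\log4.02+(d+1)\log\big(\sqrt{6Ad}\,L\big).
\]
The right hand side is at most $d(\frac12\log d+6+2\log L)\leq1.44\,dL$. Therefore $Q$ alternates in sign at $d+1$ points, and so it has $d$ distinct real zeros. \qed

\subsection{Proof of Theorem~\ref{Thm1}}
We begin with the behavior of $\Lambda$, regarding $d$ and $n$ as real variables.

\begin{lemma}\label{LambdaLemma}
In the range \eqref{range} we have $\partial_n\Lambda\sim t/2$ and $\partial_d\Lambda\sim-\frac12\log d$. For large $d$, the function $\Lambda(d,\cdot)$ has a unique zero $\nu(d)$ in this range. This zero has the expansion on the right of \eqref{expansion}, and $\nu''(d)\asymp d^{-1/2}(\log d)^{3/2}$.
\end{lemma}

\begin{proof}
By \eqref{theta}, both $\theta/\kappa$ and $r/t$ are analytic functions of $\kappa^2$ near $0$, with value $1$ at $0$. Furthermore, $(t/r)^2(2\cos2\theta+\cos4\theta)=3-3\kappa^2+O(\kappa^4)$. Since $A/t^2=d/(6\kappa^2)$, we obtain
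\[
\Lambda=\frac{3A}{2t^2}+d\log\frac{\kappa t}2-\frac d2-\frac{\log t}{12}+dH_1(\kappa^2,t^2)+H_2(\kappa^2),
\]
where $H_1$ and $H_2$ are analytic near the origin and $H_1(0,0)=0$. Differentiating by means of \eqref{params} gives $\partial_n\Lambda=t/2+O(d/m)=\frac t2(1+O(\kappa^2))$ and $\partial_d\Lambda=\log(\kappa t)+O(1)$. These are the first claims.

Now let $\ell:=\log d$ and $w:=3A/(2dt^2)=1/(4\kappa^2)$, so that $m=2(2dw)^{3/2}/\sqrt{27A}$. Then
\[
\frac\Lambda d=w-\log w-\frac\ell2-\frac12\log\frac{32e}{3A}+O\left(\frac1\ell\right),
\]
and the first and second partial derivatives of the error term in $(w,\ell)$ are also $O(1/\ell)$. As $\frac1{10}<2/\sqrt{27A}<1$, the function $\Lambda$ has opposite signs at the ends of \eqref{range}, and so it has a unique zero. At this zero
\[
2w=\ell+2\log\ell+\log\frac{8e}{3A}+O\left(\frac{\log\ell}\ell\right),
\]
which gives the expansion of $\nu=m-d/2$. Implicit differentiation gives $w'(\ell)=\frac12+o(1)$ and $w''(\ell)=o(1)$. Hence $\nu''(d)\sim3\nu(d)/(4d^2)$.
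\end{proof}

The sign of $\Lambda$ decides hyperbolicity near the threshold.

\begin{lemma}\label{Criterion}
There is a constant $C_1>0$ such that the following are true for large $d$ and integers $n$ in the range \eqref{range}.
\begin{enumerate}
\item If $\Lambda(d,n)\geq C_1/d$, then $J_{\PL}^{d,n}$ is hyperbolic.
\item If $-\frac34\log d\leq\Lambda(d,n)\leq-C_1/d$, then $J_{\PL}^{d,n}$ is not hyperbolic.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Proposition~\ref{Bulk} with $\varepsilon=1$. All implied constants are independent of $C_1$.

(1) Since $g(v)\to v^2/2$, we have $u_\pm\to\pm2$. Fix a continuous function $0\leq\chi\leq1$ which equals $1$ for $|u|\leq\frac12$ and vanishes for $|u|\geq1$. The continuous function $\chi\Theta+(1-\chi)d\psi$ runs from $-d\pi$ to $0$ on $[u_-,u_+]$. So there are $u_0>\dots>u_d$ at which it takes the values $0,-\pi,\dots,-d\pi$. It suffices to show that $(-1)^kQ_1(x_k)>|Q_2(x_k)|$ for each $k$. Recall that $Q_2=B\cdot(1+O(1/d))$.

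If $|u_k|\leq\frac12$, then $(-1)^kQ_1(x_k)=E(u_k)(1+O(1/d))$. Completing the square in \eqref{ratio} gives $\log(E/B)\geq\Lambda-O(1/d)$, which is enough when $C_1$ is large.

If $\frac12<|u_k|<1$, then $(-1)^k\cos\Theta(u_k)\geq\frac12$ by \eqref{phase}, while $E/B\geq e^{d/30}$ by \eqref{ratio}.

If $|u_k|\geq1$, then $d\psi(u_k)=-k\pi$, and Proposition~\ref{Signs} applies. In the definition of $\mu(u_k)$ we have $|V|=e^{(s^2-y^2)/2+o(1)}|u_k-v|$. Either $|s|\geq\frac12$, so that $e^{s^2/2}>\frac{13}{12}$, or $|u_k-s|\geq\frac12$, so that $|u_k-v|\geq\frac{13}{12}y$. Hence $\mu(u_k)\geq1.3e^{-0.72+o(1)}>e^{-0.46}$, and $(-1)^kQ_1(x_k)\geq Me^{-0.46d}/40$. On the other hand, $\Lambda\geq0$ implies that
\[
B(u_k)\ll B(u_*)\ll E(u_*)=Me^{-d/2+o(d)}.
\]

(2) On the interval $I$ given by $|u-u_*|\leq10/d$, Propositions~\ref{Minor} and \ref{Bulk} yield
\[
\frac{(-1)^nQ(x)}{B(u_*)}=1+(-1)^ne^\Lambda\cos\Theta(u)+O(1/d).
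\]
If $C_1$ is large, then this is positive throughout $I$. By \eqref{phase}, $\Theta$ increases by more than $4\pi$ on $I$. So there are three points of $I$, in increasing order, at which $(-1)^n\cos\Theta$ equals $1,-1,1$. Since $e^\Lambda\geq d^{-3/4}$, the value of $|Q|$ at the middle point is smaller than at the other two. However, if $J_{\PL}^{d,n}$ were hyperbolic, then $Q(x)$ would be a constant multiple of $\prod_{j=1}^d\sinh\frac{x-\xi_j}2$ with real $\xi_j$. Then $\log|Q|$ would be concave on every interval free of zeros, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm1}]
We have $\partial_n\Lambda\asymp(d\log d)^{-1/2}$. So we may fix $C$ and a large integer $d_1$ such that, for $d\geq d_1$ and $n$ in the range \eqref{range},
\[
\pm(n-\nu(d))\geq\delta(d)\quad\Longrightarrow\quad\pm\Lambda(d,n)\geq C_1/d.
\]
For large $d$, Theorem~\ref{Thm2} covers all $n\geq(d\log d)^{3/2}$. Together with Lemma~\ref{Criterion}\,(1), this proves hyperbolicity for all $n\geq\nu(d)+\delta(d)$.

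Next we show that hyperbolicity fails for all $0\leq n<\nu(d)-\delta(d)$. Applying Rolle's theorem to $J_{\PL}^{d,n}(X)$ and to $X^dJ_{\PL}^{d,n}(1/X)$ gives the standard implication
\begin{equation}\label{Rolle}
J_{\PL}^{d,n}\text{ is hyperbolic}\quad\Longrightarrow\quad J_{\PL}^{d-1,n+1}\text{ and }J_{\PL}^{d-1,n}\text{ are hyperbolic}.
\end{equation}
Suppose first that $n\geq n_0$, where $n_0$ is a large fixed integer. Let $d'\leq d$ be the least integer $d'\geq d_1$ with $n<\nu(d')-\delta(d')$. Then $d'$ is large with $n_0$, and $n\geq\nu(d'-1)-\delta(d'-1)$. In particular, $n$ lies in the range \eqref{range} for all degrees in $[d'-1,d']$, and $\Lambda(d'-1,n)\geq-O(1/d')$. The estimate for $\partial_d\Lambda$ gives
\[
-\tfrac34\log d'\leq\Lambda(d',n)\leq-C_1/d'.
\]
By Lemma~\ref{Criterion}\,(2), $J_{\PL}^{d',n}$ is not hyperbolic, and by \eqref{Rolle} neither is $J_{\PL}^{d,n}$. If $n<n_0$, then by \eqref{Rolle} the hyperbolicity of $J_{\PL}^{d,n}$ would imply that of $J_{\PL}^{d-n_0,n_0}$, which we have just excluded for large $d$.

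Once $\delta(d)<\frac12$, at most one integer $n$ remains undecided. Whichever way it falls, the hyperbolic shifts form a half-line. This proves (1) and (2), and \eqref{expansion} follows from Lemma~\ref{LambdaLemma}.

For (3), it suffices to count the $d\in(D,2D]$ for which $\nu(d)$ is within $\delta(d)$ of an integer. On this interval $\nu''\asymp\lambda:=D^{-1/2}(\log D)^{3/2}$. Van der Corput's second derivative test \cite[Ch.~1, Theorem 2.7]{KN} bounds $\sum_de^{2\pi ij\nu(d)}$ by $O(D(j\lambda)^{1/2}+(j\lambda)^{-1/2})$. By the Erd\H{o}s--Tur\'an inequality \cite[Ch.~2, Theorem 2.5]{KN} with $H:=\lfloor\lambda^{-1/3}\rfloor$ frequencies, the count is
\[
\ll D\delta(D)+\frac DH+\sum_{j=1}^H\frac{D(j\lambda)^{1/2}+(j\lambda)^{-1/2}}j\ll D\lambda^{\frac13}=D^{\frac56}\sqrt{\log D}.
\]
Summing over dyadic intervals completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm3}}
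Let $\sigma$ be the semicircle measure, with density $\frac1{2\pi}\sqrt{4-u^2}$ on $[-2,2]$. The claimed limit is $\sigma(\{|u|>2\sqrt\beta\})$. The potential $U(u):=\int\log|u-\tau|\,d\sigma(\tau)$ is continuous, equals $u^2/4-1/2$ on $[-2,2]$, and increases with $|u|$ on the real line.

Since $tm/2\sim\frac13d\log d$, Theorem~\ref{Thm1} and Lemma~\ref{LambdaLemma} give $\Lambda=-(\beta+o(1))d$. Propositions~\ref{Minor} and \ref{Bulk} then show, for bounded complex $u$, that
\begin{equation}\label{Q2size}
|Q_2(x)|=Me^{d(\beta-1/2+o(1))}.
\end{equation}
Choose $u_0>\dots>u_d$ with $d\psi(u_k)=-k\pi$. As $g(v)\to v^2/2$, the function $\psi(u)$ tends uniformly to its analogue for $v^2/2$, which is $-\pi\sigma([u,\infty))$ (see \eqref{envelope}). So the $u_k$ have limiting distribution $\sigma$. If $2\sqrt\beta+\varepsilon\leq|u_k|\leq2-\varepsilon$, then \eqref{osc}, \eqref{phase} and \eqref{Q2size} give $(-1)^kQ(x_k)>0$. Letting $\varepsilon\to0$ gives the required lower bound for the number of real roots.

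For the upper bound, note that $Q_1(x)=e^{dx/2}P(e^{-x})$ for a polynomial $P$ of degree at most $d$. Lemma~\ref{fLemma}\,(2) gives $P(0)=\PL(n)+O(e^{(5A-4)/t^2})$. Wright's estimate \cite{Wright} $\log\PL(n)=3A(n/2A)^{2/3}+O(\log n)$ then gives $P(0)=e^{3A/t^2+o(d)}$. By Proposition~\ref{Signs}, $Q_1$ vanishes at points $u=\eta_1,\dots,\eta_d$ which interlace the $u_k$. Factoring $P$, we obtain for bounded complex $u$ that
\[
|Q_1(x)|=Me^{o(d)}\prod_{j=1}^d|u-\eta_j|.
\]
Hence the subharmonic functions $\frac1d\log|Q/M|$ of $u$ are locally uniformly bounded above, and they converge almost everywhere to $W:=\max(U,\beta-\frac12)$. By the compactness theorem for subharmonic functions \cite[Theorem 4.1.9]{Hormander}, they converge in $L^1_{\mathrm{loc}}$. So the zero counting measures of $Q$, divided by $d$, converge vaguely to $\frac1{2\pi}\Delta W$.

This limit has total mass $1$ because $W=U$ near infinity, and it has no atoms because $W$ is continuous. It vanishes where $U<\beta-\frac12$, and it equals $\sigma$ where $U>\beta-\frac12$. Its mass off the real line is therefore $1-\sigma(\{|u|>2\sqrt\beta\})$. For large $d$, distinct non-real zeros $u$ in a bounded set give distinct non-real roots $-e^{-x}$ of $J_{\PL}^{d,n}$. This proves the upper bound. \qed

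\end{document}
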